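\documentclass[letterpaper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\iu}{\mathrm i}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Geometry of Critical Configurations for\\ Three or More Calibrated Cameras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A configuration of points and calibrated cameras is critical if its images do not determine it up to similarity. We classify the critical configurations with any number $m\ge3$ of cameras, for all scenes of at least thirteen points that do not lie on a plane and a conic, on a plane and two lines, or on a twisted cubic and a line. Apart from the ambiguity along a common baseline, the points and the camera centers lie on a quartic curve from one of five explicit families. In one of them the cameras sit at the feet of the altitudes of a tetrahedron. For five or more cameras only a two-parameter family of quartics on a right circular cylinder remains. The proof bounds the rank of a face-splitting matrix and analyzes its nullspace with quaternions.
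\end{abstract}

\maketitle

\section{Introduction}

This paper addresses a basic question of structure from motion.

\begin{prob}\label{prob:main}
Suppose that $m$ calibrated cameras observe $k$ points of $\RR^3$. For which positions of the points and cameras do the images fail to determine the configuration up to similarity?
\end{prob}

A \emph{calibrated camera} is a pair $(R,c)\in SO(3)\times\RR^3$. It sends a point $x\ne c$ to $[R(x-c)]\in\PP^2$. A \emph{configuration} consists of cameras $(R_i,c_i)_{i=1}^m$ with distinct centers and a \emph{scene} of distinct points $x_1,\dots,x_k\in\RR^3$, none of which is a center. Suppose that cameras $(R_i',c_i')$ and points $x_j'\in\RR^3$, on which we impose no distinctness, produce the same images. With $\rho_i=(R_i')^{-1}R_i$ this means that
\begin{equation}\label{eq:conj}
x_j'-c_i'=\lambda_{ij}\,\rho_i(x_j-c_i),\qquad \lambda_{ij}\in\RR\setminus\{0\},
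\end{equation}
for all $i,j$. The solution is \emph{trivial} if all $\rho_i$ equal one rotation $\rho$ and a similarity $x\mapsto\kappa\rho x+t$, $\kappa\neq0$, carries each $x_j$ to $x_j'$ and each $c_i$ to $c_i'$. Otherwise it is a \emph{conjugate}, and the configuration is \emph{critical}. If all centers lie on a line through a scene point, then sliding scene points along that line gives conjugates. We call these \emph{baseline} conjugates.

For two cameras Problem~\ref{prob:main} goes back to the photogrammetry of the 1940s \cite{krames}; see also \cite{maybank}. Kahl and Hartley \cite{KH} characterized the two-view case completely. They also showed that critical curves exist for any number of calibrated views, and that any three cameras admit a critical curve of degree four. For uncalibrated cameras there is a classification for every $m$, begun in \cite{HK} and completed by Br{\aa}telund \cite{B}. The calibrated catalog for $m\ge3$ is stated as an open problem in the survey of Kileel and Kohn \cite{KK}.

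Our approach is suggested by the work of Connelly, Thomas and Vinzant \cite{CTV}. They study the face-splitting matrix of point pairs in $\PP^2\times\PP^2$, and show that it drops rank when a reconstruction lies on a quadric or on a quartic curve. We form the analogous matrix from the two \emph{scenes}:
\[
Z=\begin{bmatrix}(1,x_1^\top)\otimes(1,x_1'^\top)\\ \vdots\\ (1,x_k^\top)\otimes(1,x_k'^\top)\end{bmatrix}\in\RR^{k\times16}.
\]
Each camera contributes three vectors to the nullspace of $Z$, so Problem~\ref{prob:main} becomes a problem about rank drop.

\subsection*{Thick scenes}
Call a scene \emph{thin} if it is contained in the union of a plane and a conic, of a plane and two lines, or of a twisted cubic and a line, all taken in complex projective space. Otherwise call it \emph{thick}. This is an explicit condition on the given scene. No genericity is assumed for the cameras or for the conjugate. Our classification covers thick scenes. Among thin scenes we treat only the planar case, and only under mild hypotheses; the others, including twisted cubics, are not classified here.

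\subsection*{Summary of results and organization of the paper}

\begin{thm}\label{thm:main}
Consider a configuration with $m\ge3$ cameras and a thick scene of $k\ge13$ points, together with a conjugate that is not a baseline conjugate. Then $\rank Z=8$, and the scene and all the centers lie on an irreducible quartic curve $E$ cut out by two quadrics. All but finitely many real points of $E$ can be added to the scene without destroying the ambiguity. Up to similarities, the configuration and its conjugate are of one of the following types.
\begin{center}
\begin{tabular}{llll}
type & $m$ & the rotations $\rho_i$ & description\\ \hline
cylindrical & any & have a common axis & Equation~\eqref{eq:cyl}\\
coaxial & $3,4$ & have a common axis & Definition~\ref{def:coax}\\
trihedral & $3$ & half-turns about independent axes & Definition~\ref{def:tri}\\
tetrahedral & $4$ & half-turns about the altitudes of a tetrahedron & Definition~\ref{def:four}\\
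rectangular & $4$ & form a Klein four-group & Definition~\ref{def:four}
\end{tabular}
\end{center}
Conversely, each of these descriptions produces solutions of \eqref{eq:conj}, and each type occurs with a thick scene.
\end{thm}

In particular, for $m\ge5$ the points and centers lie on a curve which, in suitable Cartesian coordinates $(X,Y,z)$, is
\begin{equation}\label{eq:cyl}
X^2+Y^2=1,\qquad Yz=\alpha X+\beta,\qquad \alpha^2\ne\beta^2 .
\end{equation}
Thus five calibrated cameras in general position reconstruct every thick scene of at least thirteen points uniquely, while four need not. The existence of some critical quartics is due to \cite{KH}. What we add is the complete list and the threshold at five views.

Section~\ref{sec:tools} shows that $\rank Z\ge8$ and represents the rotations $\rho_i$ by quaternions. The rest of the proof is organized by the dimension $r$ of the span of these quaternions. Section~\ref{sec:r2} treats $r=2$ (Theorem~\ref{thm:coax}) and Section~\ref{sec:r3} treats $r\ge3$ (Theorems~\ref{thm:tri} and~\ref{thm:four}). Section~\ref{sec:thin} discusses thin scenes. In Section~\ref{sec:concl} we assemble the proof of Theorem~\ref{thm:main} and draw consequences for uniqueness.

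\section{Background and Tools}\label{sec:tools}

In Sections~\ref{sec:tools}--\ref{sec:r3} the hypotheses of Theorem~\ref{thm:main} are in force, except in converse statements and examples. We freely apply a similarity to either configuration. This multiplies all $\rho_i$ on the left or on the right by a fixed rotation.

\subsection{Pairs of projections}
The first lemma is the classical description of the scenes that are critical for one camera \cite[Chapter 22]{HZ}.

\begin{lem}\label{lem:horopter}
Let $P,\tilde P$ be non-proportional $3\times4$ matrices of rank three. The points $p\in\PP^3$ with $Pp\times\tilde Pp=0$ lie on a twisted cubic or on the union of a plane and a line.
\end{lem}
\begin{proof}
These points form the union of the kernels of the members of the complex pencil spanned by $P$ and $\tilde P$. If every member has rank three, the kernels are parametrized by the maximal minors, which are binary cubics. They then trace a twisted cubic or a plane curve.

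Otherwise let $M$ be a member of rank one or two, so that the condition reads $Pp\times Mp=0$. Apply the same row operations to $P$ and $M$ until the last $3-\rank M$ rows of $M$ vanish. If $\rank M=2$, then $(Pp)_3\,Mp=0$, which gives a plane through the center of $P$ and a line. If $\rank M=1$, then $(Mp)_1(Pp)_2=(Mp)_1(Pp)_3=0$, which gives a plane and a line through the center of $P$.
\end{proof}

Hence two projections that agree on a thick scene, even if only outside a line, are proportional. By \eqref{eq:conj} the scene lies on each of the usual two-view quadrics
\[
Q_{il}(x)=\det\big(c_l'-c_i',\ \rho_i(x-c_i),\ \rho_l(x-c_l)\big).
\]

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item The points $x_j'$ are not coplanar, and the centers $c_i'$ are distinct.
\item For $i\ne l$ the polynomial $Q_{il}$ is nonzero, and $\rho_i\ne\rho_l$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that the $x_j'$ lie in a plane. If this plane contains some $c_i'$, then the scene is planar. If not, there is an invertible matrix $M$ with $x_j'-c_2'=M(x_j'-c_1')$ for all $j$. Then the projections $\rho_2(x-c_2)$ and $M\rho_1(x-c_1)$ agree on the scene but have different centers, which is impossible. If two of the $c_i'$ coincide, the same argument applies with $M=I$.

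(2) Suppose that $Q_{12}=0$. Normalize $\rho_1=I$ and $c_1=c_1'=0$. The linear part of $Q_{12}$ shows that $\rho_2c_2$ is parallel to $c_2'$. Let $\pi$ be the orthogonal projection along $c_2'$. The quadratic part shows that $\pi\rho_2x$ is parallel to $\pi x$ for all $x$, so $\pi\rho_2$ is a multiple of $\pi$. Hence $\rho_2$ is the identity or the half-turn about $c_2'$, and we may assume that $c_2=c_2'=e_3$. For a scene point $x$ off the baseline, with third coordinate $z$, equation \eqref{eq:conj} gives $x'=x$ in the first case and $x'=x/(2z-1)$ in the second.

In the second case, Lemma~\ref{lem:horopter} applied to the third camera gives the identity $\rho_3(x-c_3)=\kappa\,(x-(2z-1)c_3')$. As $\rho_3$ is orthogonal, $c_3'\in\{0,e_3\}$, and then $c_3\in\{0,e_3\}$. This contradicts the distinctness of the centers. In the first case the same lemma gives $\rho_i=I$ and $c_i'=c_i$ for all $i$. The solution is then trivial or a baseline conjugate, contrary to hypothesis.

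Finally, if $\rho_i=\rho_l$ then $Q_{il}$ has degree at most one, and the scene is planar.
\end{proof}

Since the rotations are distinct, any three of the cameras again satisfy the hypotheses of Theorem~\ref{thm:main}.

\subsection{The rank of $Z$}
We identify the nullspace of $Z$ with the space of polynomials, affine in $x$ and affine in $x'$, that vanish at all the pairs $(x_j,x_j')$. Put
\[
\Phi_i=(x'-c_i')\times\rho_i(x-c_i),\qquad K_i=\{v\cdot\Phi_i: v\in\RR^3\},\qquad \cN=K_1+\dots+K_m .
\]
Then $\dim K_i=3$, and $\cN$ lies in the nullspace of $Z$.

\begin{lem}\label{lem:rank}
We have $\rank Z\ge8$, and hence $\dim\cN\le8$. If the scene lies on two independent quadrics, then these meet in an irreducible quartic $E$. If moreover $\rank Z=8$, then $E$ contains all the centers.
\end{lem}
\begin{proof}
Let $A,B\subset\RR^k$ be the spaces of values of affine functions on the two scenes. Both have dimension four, and $\rank Z=\dim AB$, where $AB$ is the span of the coordinatewise products. Let $A_i\subset A$ come from the functions vanishing at $c_i$, and let $y=(1/\lambda_{ij})_j$. By \eqref{eq:conj} we have $yB=A_i+\RR y$, so
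\[
\rank Z=\dim(A_iA+yA).
\]
The space $A_iA$ is the restriction to the scene of the nine-dimensional space of quadrics through $c_i$. If the scene lies on at most one quadric, then $\dim A_iA\ge8$.

Suppose that it lies on two. If they share a plane, or meet in a reducible or nonreduced curve, then the scene is thin. (For four lines, use that the curve is connected.) So they meet in an integral quartic $E$. Since $k\ge13$, every quadric or cubic through the scene contains $E$. Thus $\dim A_iA$ equals $7$ if $c_i\in E$ and equals $8$ otherwise. It remains to prove that $yA\not\subset A_iA$.

Assume the contrary. For each affine function $a$ choose a quadric $\psi_a$ that equals $ya$ on the scene. The cubics $a\psi_b-b\psi_a$ vanish on the scene, hence on $E$. After homogenizing, the quotients $\psi_a/a$ therefore glue to a section of $\mathcal O_E(1)$. A complete intersection is linearly normal, so $y\in A$, and hence $yB=A$. This says that $x_j'=H(x_j)$ for a projective transformation $H$. By Lemma~\ref{lem:horopter}, each $\Phi_l(x,H(x))$ vanishes identically. Then $Q_{12}=0$, contradicting Lemma~\ref{lem:basic}.
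\end{proof}

For $F\in\cN$ write
\[
F\big(x,\ c_1'+\lambda\rho_1(x-c_1)\big)=a_F(x)+\lambda\,\psi_F(x),
\]
where $a_F=F(x,c_1')$ is affine and $\psi_F$ is quadratic.

\begin{lem}\label{lem:curve}
\begin{enumerate}
\item If $\dim\cN=8$ and the $a_F$ span a space of dimension at most three, then the scene lies on two independent quadrics.
\item If the scene lies on the quartic $E$, there is a real rational map $x\mapsto x'$ on $E$ along which all $\Phi_i$ vanish. It solves \eqref{eq:conj} at all but finitely many real points of $E$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $a_F=0$, then $F=(x'-c_1')\cdot w(x)$ with $w$ affine, and the quadric $\psi_F=\rho_1(x-c_1)\cdot w(x)$ vanishes on the scene. This quadric is zero only if $w=v\times\rho_1(x-c_1)$ for a constant $v$, that is, only if $F\in K_1$. We obtain at least $8-3-3=2$ independent quadrics.

(2) The cubics $a_F\psi_G-a_G\psi_F$, for $F,G\in\cN$, vanish on the scene and hence on $E$. Since $c_2'\ne c_1'$, some $G\in K_2$ has $a_G\ne0$. At a scene point where $a_G\ne0$ we have $\psi_G\neq0$. So $\lambda=-a_G/\psi_G$ is a rational function on $E$, and $x'=c_1'+\lambda\rho_1(x-c_1)$ is a zero of every $F\in\cN$. At that scene point the map gives the conjugate point, so it is not constantly equal to any $c_i'$.
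\end{proof}

\subsection{Quaternions and affine relations}
The quadratic part of $v\cdot\Phi_i$ is $-x'^\top[v]_\times\rho_i\,x$. Let $\cN_0=\sum_i\mathfrak{so}(3)\rho_i$ be the space of quadratic parts of elements of $\cN$. Let $\cA\subset\cN$ consist of the elements with zero quadratic part, which we call \emph{affine relations}. Then
\[
\dim\cN_0+\dim\cA=\dim\cN\le8 .
\]
Neither scene is planar, so every nonzero affine relation involves both $x$ and $x'$.

Choose unit quaternions $q_i$ with $\rho_ix=q_ix\bar q_i$. They are pairwise non-proportional, so their span has dimension $r\ge2$. The next lemma rests on the eigenvector form of the orthogonal Procrustes problem \cite{horn}.

\begin{lem}\label{lem:quat}
Join $i$ and $l$ by an edge when $q_i\cdot q_l\ne0$, and let $\nu$ be the number of components of the resulting graph. Then $\dim\cN_0=10-\nu-\binom{5-r}{2}$.
\end{lem}
\begin{proof}
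For a $3\times3$ matrix $S$, the inner product of $S$ with the rotation given by a unit quaternion $q$ is a quadratic form $q^\top N(S)q$. It has mean zero on the sphere, so the symmetric matrix $N(S)$ is traceless. Rotations span all $3\times3$ matrices, so $N$ is an isomorphism onto the nine-dimensional space of traceless symmetric $4\times4$ matrices.

The space $\mathfrak{so}(3)\rho_i$ is tangent to $SO(3)$ at $\rho_i$. Hence $S$ is orthogonal to it exactly when $q_i$ is an eigenvector of $N(S)$. A symmetric matrix has all the $q_i$ as eigenvectors exactly when it acts as a scalar on the span of each component. On the orthogonal complement of all the $q_i$ it is arbitrary. So $\dim\cN_0^\perp=\nu+\binom{5-r}{2}-1$.
\end{proof}

We have $q_i\perp q_l$ exactly when $\rho_i\rho_l^{-1}$ is a half-turn. In that case Lemma~\ref{lem:quat} gives exactly one linear relation between the quadratic parts of $K_i$ and $K_l$. It produces an affine relation $A_{il}$, defined up to scale.

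\begin{lem}\label{lem:half}
If $q_i\perp q_l$, then $A_{il}\ne0$. If $q_3$ is orthogonal to both $q_1$ and $q_2$, then $A_{13}$ and $A_{23}$ are linearly independent.
\end{lem}
\begin{proof}
Normalize $\rho_3=I$ and $c_3=c_3'=0$. If $\rho_l$ is the half-turn about $u_l$, then
\[
A_{l3}=u_l\cdot(\Phi_3+\Phi_l)=(u_l\times c_l')\cdot x-(u_l\times c_l)\cdot x'-u_l\cdot(c_l'\times c_l).
\]
If this is zero, then $c_l$ and $c_l'$ are parallel to $u_l$. That gives $Q_{l3}=0$, which is impossible.

Now take the plane spanned by $u_1,u_2$ to be horizontal, with height function $z$, and suppose that $A_{13}$ and $A_{23}$ are proportional. Their coefficient vectors are nonzero and orthogonal to both $u_1$ and $u_2$, hence vertical. So $c_l$ and $c_l'$ are horizontal for $l=1,2$, the constant terms vanish, and after a scaling the relation is $z'=z$. Let $x$ be a scene point with $z\ne0$. The third camera gives $x'=x$. For $l=1,2$ the vertical component of \eqref{eq:conj} gives $\lambda_l=-1$, and then $2u_l\cdot x=u_l\cdot(c_l+c_l')$. So the scene lies on a plane and a line, a contradiction.
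\end{proof}

\section{$r=2$}\label{sec:r2}

When $r=2$ we may assume that all the $\rho_i$ are rotations about one axis, which we call vertical. Write points as $(\zeta,z)\in\CC\times\RR$, with $\zeta=X+\iu Y$. Then $\rho_i$ multiplies $\zeta$ by a unit complex number $\omega_i$, and the $\omega_i$ are distinct. Write $c_i=(\gamma_i,h_i)$ and $c_i'=(\gamma_i',h_i')$. The space $K_i$ contains the real and imaginary parts of
\[
f_i=(\zeta'-\gamma_i')(z-h_i)-\omega_i(\zeta-\gamma_i)(z'-h_i').
\]

\begin{defn}\label{def:coax}
Let $(\alpha,\beta)\in\RR^2\setminus\{0\}$. Let $\Delta(z,z')$ be a nonzero real polynomial of degree at most three that has no terms $z^3$, $z'^3$ and vanishes at $o=(\iu\alpha,\iu\beta)$. Write
\begin{gather*}
\Delta=(z'-\iu\beta)P_1-(z-\iu\alpha)P_2,\\
P_1=(Cz+Dz')z+a_1z+a_1'z'+a_1'',\qquad P_2=a_2z+a_2'z'+a_2'',
\end{gather*}
with complex coefficients. A \textbf{coaxial} pair of configurations is obtained as follows. The point pairs lie over real points of $\Delta=0$ and satisfy
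\begin{equation}\label{eq:coax}
F_1:=\zeta(z-\iu\alpha)+P_1=0,\qquad F_2:=\zeta(z'-\iu\beta)+P_2=0,\qquad \zeta'=\zeta+Cz+Dz'.
\end{equation}
The cameras correspond to real points $(h,h')$ where $\Delta$ meets the hyperbola $\Theta:=z^2+\alpha^2-z'^2-\beta^2=0$, by the formulas
\begin{equation}\label{eq:coaxcam}
\omega=\frac{h-\iu\alpha}{h'-\iu\beta},\qquad \gamma=\bar\omega(Dh+a_1')-a_2',\qquad \gamma'=\omega a_2-a_1-Ch .
\end{equation}
The pair is \textbf{cylindrical} if $\Delta=\Theta$ and $\alpha^2\neq\beta^2$.
\end{defn}

The decomposition of $\Delta$ always exists: subtracting the appropriate $(z'-\iu\beta)(Cz+Dz')z$ leaves a quadratic that vanishes at $o$. It is unique up to a common horizontal translation of the two configurations.

\begin{thm}\label{thm:coax}
If $r=2$, then $\dim\cN=8$, the scene lies on two independent quadrics, and the pair is coaxial. Either $m\le4$ or the pair is cylindrical. Conversely, for the data of Definition~\ref{def:coax}, every real point of $\Delta=0$ with $z\ne h_i$ and $z'\ne h_i'$ for all $i$ gives a solution of \eqref{eq:conj}.
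\end{thm}

\begin{proof}
Substituting $\zeta'=\zeta+Cz+Dz'$ in $f_i$ gives
\begin{equation}\label{eq:ftilde}
\tilde f_i=\zeta\big(z-h_i-\omega_i(z'-h_i')\big)+(Cz+Dz'-\gamma_i')(z-h_i)+\omega_i\gamma_i(z'-h_i').
\end{equation}
For a camera given by \eqref{eq:coaxcam}, the polynomials $\tilde f_i$ and $F_1-\omega_iF_2$ have the same nonconstant terms, and both vanish at $(z,z')=(h_i,h_i')$. So they are equal. Thus \eqref{eq:coax} implies $f_i=0$, which is \eqref{eq:conj} with $\lambda=(z'-h_i')/(z-h_i)$. This proves the converse. We prove the classification in four steps.

\smallskip
\emph{Step 1: an affine relation.} For $w\in\CC^m$ with $\sum w_i=\sum w_i\omega_i=0$, the polynomial $L_w=\sum w_if_i$ is affine in $\zeta,\zeta',z,z'$. The coefficient of $\zeta'$ is $-\sum w_ih_i$, and that of $\zeta$ is $\sum w_i\omega_ih_i'$. If exactly one of them were zero, a suitable $\Re(\kappa L_w)$ would be a nonzero affine relation in $x$ alone or in $x'$ alone. We claim that for some $w$ both are nonzero.

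If not, then $(h_i)$ and $(\omega_ih_i')$ are linear combinations of $(1)$ and $(\omega_i)$. A function $a+b\omega$ that is real at three points of the unit circle is constant. So the $h_i$ are all equal, as are the $h_i'$, and we may take them to be zero. At a scene point with $z\ne0$ all cameras then have the same $\lambda=z'/z$, and
\begin{equation}\label{eq:flat}
\zeta'-\lambda\omega_i\zeta=\gamma_i'-\lambda\omega_i\gamma_i .
\end{equation}
Take a nonzero $w$ supported on three cameras. Then $\sum w_i\gamma_i'=\lambda\sum w_i\omega_i\gamma_i$. Unless both sums vanish, this determines $\lambda$, and \eqref{eq:flat} determines $\zeta$. The scene then lies on a plane and a line.

If both sums vanish, then $\gamma_i'=a'+b'\omega_i$ and $\gamma_i=b+a\bar\omega_i$ for these three cameras. Here $ab'\neq0$, because the centers are distinct. After similarities, $\gamma_i=\bar\omega_i$ and $\gamma_i'=\omega_i$. For $z\ne0$, equation \eqref{eq:flat} now gives $\zeta=-1/\lambda\in\RR$. For $z=0$, the number $(\zeta'-\omega_i)(\bar\omega_i\bar\zeta-1)$ is real for three values $\omega_i$. This forces $\zeta'\bar\zeta=1$ and $\Im\zeta'=\Im\zeta$, so $\zeta\in\RR$ or $|\zeta|=1$. The scene lies on a plane and a circle. In both cases it is thin, which proves the claim.

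\smallskip
\emph{Step 2: the normal form.} The vectors $w$ supported on three cameras span all the others, so we may assume that the $w$ of Step 1 is supported on cameras $1,2,3$. After a similarity of the second configuration, $L_w$ is a multiple of $L=\zeta'-\zeta-Cz-Dz'$. By Lemma~\ref{lem:quat}, $\dim\cN_0=6$, both for all the cameras and for these three. Hence $\cA$ is spanned by $\Re L$ and $\Im L$, and $\cN=K_1+K_2+K_3$ has dimension eight.

No $L_w$ involves $\bar\zeta'$, so every $L_w$ is a multiple of $L$. Therefore $\sum w_i\tilde f_i=0$ for all admissible $w$, which means that $\tilde f_i=F_1-\omega_iF_2$ for fixed polynomials $F_1,F_2$. By \eqref{eq:ftilde} these have the shape shown in \eqref{eq:coax}, with two complex constants in place of $\iu\alpha$ and $\iu\beta$. Translations make the two constants purely imaginary and keep $L$ free of a constant term.

Comparing coefficients of $\zeta$ gives $h_i-\iu\alpha=\omega_i(h_i'-\iu\beta)$, so $\Theta(h_i,h_i')=0$. The coefficients of $z$ and $z'$ give the other two formulas in \eqref{eq:coaxcam}. Since $\tilde f_i$ vanishes at $(h_i,h_i')$, so does the complex polynomial $\Delta:=(z'-\iu\beta)P_1-(z-\iu\alpha)P_2$.

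\smallskip
\emph{Step 3: two quadrics.} We apply Lemma~\ref{lem:curve}(1). For $i=2,3$, the $a_F$ with $F\in K_i$ are the affine functions vanishing on the line through $c_i$ with direction $\rho_i^{-1}(c_1'-c_i')$. They form a two-dimensional space. Since $\dim\cN=8$, there is a nontrivial identity $\sum_{i\le3}v_i\cdot\Phi_i=0$. If $v_2\times(c_1'-c_2')\ne0$, then setting $x'=c_1'$ in this identity shows that the two spaces meet, and we are done.

By symmetry we may therefore assume that $v_i\times(c_l'-c_i')=0$ for all $i,l\le3$. Then $c_1',c_2',c_3'$ lie on a line with some direction $v$, and $v_i=s_iv$. The quadratic part of the identity says that the image of $\sum s_i\rho_i$ lies in $\RR v$. This map acts horizontally by $\sum s_i\omega_i$, which must thus vanish. It acts vertically by $\sum s_i$, which is then nonzero, because three points of a circle are not collinear. So $v$ is vertical. The two lines above are vertical too, and the $a_F$ lie in the three-dimensional space of affine functions of $X,Y$.

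\smallskip
\emph{Step 4: counting poles.} By Lemmas~\ref{lem:rank} and~\ref{lem:curve}, the scene lies on an irreducible quartic $E$ on which $z'$ is a real rational function and $F_1=F_2=0$. The functions $\zeta=X+\iu Y$ and $\zeta^*=X-\iu Y$ on $E$ are given by
\[
\zeta=-\frac{P_1}{z-\iu\alpha},\qquad (z'-\iu\beta)\,\zeta=-P_2,
\]
and by the same formulas with conjugated coefficients. So $(z,z')$ maps $E$ birationally onto an irreducible real curve $\delta=0$, and $\delta$ divides $\Delta$. Also $\Delta\ne0$, since otherwise $\zeta$ would be constant. A general linear combination of $\zeta,\zeta^*,z$ has four poles on the normalization of $E$. We count them on $\delta$.

Consider a place where $z$ or $z'$ has a pole. If the pole of $z'$ is at least as high as that of $z$, the second formula shows that $\zeta$ is regular. Otherwise the first formula shows that the pole of $\zeta$ is no higher than that of $z$. The same holds for $\zeta^*$. So these places contribute the degree of the function $z$, which is $\deg_{z'}\delta\le2$.

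At the remaining places $\zeta$ is regular, except possibly over $o$. If $P_1(o)=P_2(o)=0$, it is regular there too, by one of the two formulas. Otherwise $\Delta$ is smooth at $o$. There is then at most one place over $o$, and $\zeta$ has at most a simple pole at it. The same holds for $\zeta^*$ and $\bar o$.

To reach four we must have $\deg_{z'}\delta=2$, and $o$ and $\bar o$ must be distinct points of $\delta$. In particular $(\alpha,\beta)\ne0$. So $(h_i,h_i')$ determines $\omega_i$, and these $m$ real points of $\Delta\cap\Theta$ are distinct. As $\deg_{z'}\Delta\le2$, we have $\Delta=\delta\,\varepsilon(z)$ with $\deg\varepsilon\le1$. There are three cases.
\begin{itemize}
\item Suppose that $\delta$ is proportional to $\Theta$. Then $\alpha^2\ne\beta^2$. The cubic part $(Cz+Dz')zz'$ of $\Delta$ is divisible by $z^2-z'^2$ only if it is zero, so $\varepsilon$ is constant.
\item Suppose that $\delta$ is not proportional to $\Theta$ and that $\varepsilon$ is constant. Then $\Delta$ and $\Theta$ have at most six common points, among them the non-real points $o,\bar o$. So $m\le4$.
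\item Suppose that $\delta$ is not proportional to $\Theta$ and that $\deg\varepsilon=1$. Then the conic $\delta$ has at most two real points in common with $\Theta$. Since $m\ge3$, the root of $\varepsilon$ is real, and again $m\le4$.
\end{itemize}
In each case $\Delta$ is a complex multiple of a real polynomial. Rotating both configurations about the vertical multiplies $\Delta$ by a unit, so we can make it real. In the first case a common scaling then gives $\Delta=\Theta$.
\end{proof}

\begin{ex}\label{ex:cyl}
For $\Delta=\Theta$ we may take $P_1=-(z'+\iu\beta)$ and $P_2=-(z+\iu\alpha)$. Then \eqref{eq:coax} says that $|\zeta|=1$ and $\zeta(z-\iu\alpha)=z'+\iu\beta$. This is the curve \eqref{eq:cyl}, and the conjugate of its point $(X,Y,z)$ is $(X,Y,Xz+\alpha Y)$. By \eqref{eq:coaxcam}, every real point $(X,Y,z)$ of the curve can serve as a center, with
\[
\omega=-X+\iu Y,\qquad c'=(X,\,-Y,\,-Xz-\alpha Y).
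\]
So the curve is critical for any number of cameras placed on it.
\end{ex}

\begin{ex}\label{ex:coax}
Take $\alpha=0$, $\beta=1$, $P_1=(1+z)(z'+\iu)$ and $P_2=z+4$. Then
\[
\Delta=(1+z)z'^2-z^2-3z+1=z(z'^2-3)-\Theta
\]
defines a curve of genus one. It meets $\Theta$ in the four real points $(\pm2,\pm\sqrt3)$. The functions $\zeta=-(z+4)/(z'-\iu)$, $\zeta^*$ and $z$ have poles at $o$, at $\bar o$ and at infinity respectively, so the scene curve is not planar. It is an elliptic quartic that is critical for four cameras.
\end{ex}

\section{$r\ge3$}\label{sec:r3}

\subsection{Three cameras}

\begin{defn}\label{def:tri}
Let $u_1,u_2,u_3$ be independent unit vectors and put $g_{il}=u_i\cdot u_l$. Let $b_1,b_2,b_3$ be nonzero real numbers with
\begin{equation}\label{eq:b}
b_1g_{23}=b_2g_{31}=b_3g_{12}.
\end{equation}
Put $v_1=b_3u_2-b_2u_3$, define $v_2,v_3$ cyclically, and let $n_i=u_i\times v_i$. Three pairs of cameras are \textbf{trihedral} if $\rho_i$ is the half-turn about $u_i$ and
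\[
c_i=t_in_i,\qquad c_i'=t_i'n_i
\]
for real numbers $t_i,t_i'$, with the centers in each configuration distinct.
\end{defn}

Condition \eqref{eq:b} says that $v_i\perp u_i$. It allows two cases. In the \emph{oblique} case no $g_{il}$ vanishes, and $b$ is determined up to scale. In the \emph{orthogonal} case the $u_i$ are orthonormal and $b$ is free. Let $\Pi_i$ be the plane through $c_i$ orthogonal to $u_i$. In the oblique case, $\RR n_i$ is the orthogonal projection onto the face $\Pi_i$ of the opposite edge of the trihedron $\Pi_1,\Pi_2,\Pi_3$.

To describe the scene, put $\xi_i=u_i\cdot x$. Define linear forms $\ell_i$, a quadratic map $\sigma$ and quadrics $G_i$ by
\[
\ell_j+\ell_l=\xi_i/b_i,\qquad u_i\cdot\sigma(x)=\ell_i\xi_i,\qquad G_i=n_i\cdot\sigma(x)+\ell_i\;n_i\cdot(x-c_i),
\]
where $\{i,j,l\}=\{1,2,3\}$.

\begin{thm}\label{thm:tri}
Any three cameras with independent quaternions are trihedral, and for them $\dim(K_1+K_2+K_3)=8$. For trihedral cameras the $G_i$ are linearly independent, and every solution of \eqref{eq:conj} satisfies
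\begin{equation}\label{eq:tri}
G_i(x)=s\;n_i\cdot c_i'\quad(i=1,2,3),\qquad s\,x'=\sigma(x)
\end{equation}
for some $s\in\RR$. In particular the scene lies on a pencil of quadrics. Conversely, every solution of \eqref{eq:tri} with $s\,\ell_1\ell_2\ell_3\ne0$ and $x\neq c_i$ solves \eqref{eq:conj}.
\end{thm}

\begin{proof}
After a rotation of the second configuration, $q_1,q_2,q_3$ are purely imaginary. So $\rho_i$ is the half-turn about $u_i=q_i$. The space $K_i$ is spanned by $u_i\cdot\Phi_i$, whose quadratic part is skew, and by the forms
\[
S_i(v)=\big(u_i\cdot(x'-c_i')\big)\big(v\cdot(x-c_i)\big)+\big(v\cdot(x'-c_i')\big)\big(u_i\cdot(x-c_i)\big),\qquad v\perp u_i,
\]
whose quadratic parts are symmetric. The three skew parts are independent. Further, $\sum(u_iv_i^\top+v_iu_i^\top)=0$ holds exactly when the matrix expressing the $v_i$ in the basis $u_i$ is skew. So the relations among the quadratic parts are given by the $v_i$ of Definition~\ref{def:tri}, for all $b\in\RR^3$ satisfying \eqref{eq:b}.

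Since $\dim\cN\le8$, there is some $b\ne0$ for which $\sum S_i(v_i)$ is the zero polynomial. Suppose that $b_3=0$, say. Then $b_1g_{23}=b_2g_{31}=0$, and this identity is a linear dependence among those of the relations $A_{23},A_{13}$ that are defined. That contradicts Lemma~\ref{lem:half}. So all $b_i$ are nonzero.

Put the origin at $\Pi_1\cap\Pi_2\cap\Pi_3$, and choose the origin of the second configuration in the same way. With $\xi_i'=u_i\cdot x'$ we get
\[
0=\sum S_i(v_i)=-\sum\big((v_i\cdot c_i)\,\xi_i'+(v_i\cdot c_i')\,\xi_i\big).
\]
Hence $c_i$ and $c_i'$ are orthogonal to $v_i$ as well as to $u_i$, and the cameras are trihedral. In the oblique case the quadratic parts span eight dimensions. In the orthogonal case they span six, and Lemma~\ref{lem:half} supplies two affine relations.

Now take any trihedral cameras. The components of \eqref{eq:conj} along $u_i,v_i,n_i$ are
\[
\xi_i'=\lambda_i\xi_i,\qquad v_i\cdot x'=-\lambda_i\,v_i\cdot x,\qquad n_i\cdot(x'-c_i')=-\lambda_i\,n_i\cdot(x-c_i).
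\]
Given the first group of equations, the second says that $(\xi_1/b_1,\xi_2/b_2,\xi_3/b_3)$ is a multiple of the nonzero vector $(\lambda_2+\lambda_3,\lambda_3+\lambda_1,\lambda_1+\lambda_2)$. Equivalently, $\ell_i=s\lambda_i$ for some $s$. Multiplying the first and third groups by $s$ gives \eqref{eq:tri}. For $s\ne0$ these steps can be reversed, with $\lambda_i=\ell_i/s$.

It remains to show that the $G_i$ are independent. Let $u^1,u^2,u^3$ be the basis dual to the $u_i$. The quadratic part of $G_i$ takes the value $0$ at $u^l$ for $l\ne i$, and the value $-n_i\cdot u^i/b_i$ at $u^i$. In the oblique case the latter is nonzero, because $u^i$ is orthogonal to $v_i$ and not parallel to $u_i$. In the orthogonal case the quadratic parts are nonzero multiples of $\xi_2\xi_3$, $\xi_3\xi_1$ and $\xi_1\xi_2$.
\end{proof}

If all $t_i$ and $t_i'$ are nonzero, the linear parts of the $G_i$ are independent. The implicit function theorem then gives a real arc $x(s)$ of solutions through the origin, along which $\lambda_i\to-t_i'/t_i$.

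\subsection{From three cameras to four}

\begin{defn}\label{def:four}
Four pairs of cameras are \textbf{tetrahedral} if the points $c_i=c_i'$ are the feet of the altitudes of a tetrahedron with no two faces perpendicular, and $\rho_i$ is the half-turn about the direction of the $i$th altitude.

They are \textbf{rectangular} if $\rho_1,\rho_2,\rho_3$ are the half-turns about the coordinate axes, $\rho_4=I$, and the centers take the following form after the three axes are stretched, by the same factors in both configurations:
\begin{align*}
c_i&=t_i\big((1,1,1)-e_i\big),& (c_4)_i&=t_j+t_l+\tau\,t_jt_l,\\
c_i'&=t_i'\big((1,1,1)-e_i\big),& (c_4')_i&=t_j'+t_l'-\tau'\,t_j't_l'.
\end{align*}
Here $\{i,j,l\}=\{1,2,3\}$, and $\tau,\tau'$ are real numbers with $\tau't_i'-\tau t_i=2$ for $i=1,2,3$.
\end{defn}

\begin{thm}\label{thm:four}
If $r\ge3$ and $m\ge4$, then $m=4$ and the cameras are tetrahedral or rectangular. Conversely, in both cases the first three cameras are trihedral, and $\Phi_4$ vanishes at each of their solutions, except possibly for $x$ on one plane.
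\end{thm}

\begin{proof}
\emph{The tetrahedral case.} Suppose that some independent triple is oblique. Its quadratic parts span eight dimensions, so $\dim\cN_0=8$ and $\cA=0$. By Lemma~\ref{lem:half} no two quaternions are orthogonal. By Step 1 of the proof of Theorem~\ref{thm:coax}, any three are independent. Lemma~\ref{lem:quat} now gives $r=3$. So we may assume that every $\rho_i$ is a half-turn about some $u_i$, and every triple of cameras is oblique trihedral.

Let $\Pi_i$ be the plane through $c_i$ orthogonal to $u_i$, and let $\Lambda_i=c_i+\RR u_i$. In the coordinates of a triple $\{i,j,l\}$, the line $\Lambda_i$ and the edge $\Pi_j\cap\Pi_l$ both lie in the plane $v_i^\perp$. They are not parallel, so they meet. As $\Lambda_i$ meets $\Pi_j$ only once, there is a single point $p_i\in\Lambda_i$ that lies on $\Pi_j$ for every $j\ne i$.

If $p_1=p_2$, this point lies on $\Lambda_1\cap\Pi_1$ and on $\Lambda_2\cap\Pi_2$, so $c_1=c_2$. Hence the $p_i$ are distinct. For $m\ge5$, both $p_1$ and $p_2$ would equal the point $\Pi_3\cap\Pi_4\cap\Pi_5$. So $m=4$, and the $p_i$ are the vertices of a tetrahedron with faces $\Pi_i$, altitudes $\Lambda_i$ and feet $c_i$. The same holds in the second configuration. The two tetrahedra have parallel faces, so they differ by a map $x\mapsto\kappa x+t$, and we may assume that $c_i'=c_i$.

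Conversely, for tetrahedral cameras each altitude meets the three edges through its vertex, so every triple is trihedral. The triples containing the fourth camera show that $S_4(v)\in K_1+K_2+K_3$ for $v=u_j/g_{j4}-u_l/g_{l4}$. These vectors span $u_4^\perp$. For $x\notin\Pi_4$, the vanishing of all the $S_4(v)$ implies $\Phi_4=0$.

\smallskip
\emph{The rectangular case.} Suppose instead that every independent triple is orthogonal, and let cameras $1,2,3$ be one. Then $\cN=K_1+K_2+K_3$ and $\dim\cN_0=6$. Since $r\geq3$, Lemma~\ref{lem:quat} gives $\nu=r$, so the $q_i$ are pairwise orthogonal. Hence $m=4$, and we may take $u_i=e_i$ and $\rho_4=I$. The $\rho_i$ are diagonal, so stretching the axes preserves \eqref{eq:conj}. We may thus assume that $b=(1,1,1)$. Then $c_i,c_i'$ are as in Definition~\ref{def:four} for $i\le 3$, and \eqref{eq:tri} becomes
\begin{equation}\label{eq:rect}
G_i=2\xi_j\xi_l-t_i(\xi_j+\xi_l-\xi_i)=2s\,t_i' .
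\end{equation}
Put $\mu_i=t_i\xi_i'+t_i'\xi_i$. Then $A_{ij}=S_i(e_j)-S_j(e_i)=\mu_j-\mu_i$, and these differences span $\cA$. No $\mu_i$ is zero. Otherwise \eqref{eq:rect} would put the scene on two planes, whereas by Lemma~\ref{lem:rank} it lies on an irreducible quartic.

Write $c_4=p$ and $c_4'=p'$. The affine relation
\[
e_3\cdot(\Phi_4+\Phi_3)=(p_1-t_3)\xi_2'-(p_2-t_3)\xi_1'-(p_1'-t_3')\xi_2+(p_2'-t_3')\xi_1+p_1'p_2-p_2'p_1
\]
does not involve $\xi_3$ or $\xi_3'$, so it equals $\kappa_3(\mu_2-\mu_1)$ for some $\kappa_3$. Together with the other two indices, this gives
\begin{equation}\label{eq:kappa}
p_i=t_l+\kappa_lt_j,\qquad p_i'=t_l'-\kappa_lt_j'\qquad\text{whenever }\{i,j,l\}=\{1,2,3\}.
\end{equation}
Exchanging $j$ and $l$ shows that $(\kappa_i-1)_i$ is parallel to $(t_i)_i$ and that $(\kappa_i+1)_i$ is parallel to $(t_i')_i$. So $\kappa_i=1+\tau t_i=\tau't_i'-1$ for some $\tau,\tau'$, and the cameras are rectangular.

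Conversely, rectangular cameras satisfy \eqref{eq:kappa} with these $\kappa_i$. They also satisfy $\tau p_i=\kappa_j\kappa_l-1=-\tau'p_i'$, so $p\times p'=0$ and the constant terms above vanish. Hence $K_4\subset K_1+K_2+K_3$.
\end{proof}

\begin{ex}\label{ex:rect}
Take $t=(1,2,3)$, $t'=(3,4,5)$ and $\tau=\tau'=1$, so that $c_4=-c_4'=(11,7,5)$. The pencil defined by \eqref{eq:rect} consists of the quadrics $5wG_1+5G_2-(3w+4)G_3$. Their discriminant is
\[
196w^4-2688w^3-5476w^2-2112w+121 ,
\]
whose signs alternate at $w=-2,-1,0,1,20$. It has four distinct roots, so the critical curve is a smooth quartic. This curve contains a real arc through the origin.
\end{ex}

\begin{ex}\label{ex:tet}
For tetrahedral cameras each vertex is its own conjugate, since it lies on either $\Lambda_i$ or $\Pi_i$ for each $i$. Take as vertices the orbit of $(1,2,3)$ under the half-turns about the coordinate axes. The feet form the orbit of $(-95,26,99)/49$. Decomposing under this group, one finds that the quadrics through these eight points form a pencil inside the span of $1,X^2,Y^2,z^2$. Its base curve $E_0$ is smooth, because the ratios $1$, $(95/49)^2$, $(13/49)^2$, $(33/49)^2$ of the values of these monomials on the two orbits are distinct.

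We claim that $E_0$ is the critical curve. For a triple $\{i,j,l\}$, the form $S_i(v_i)$ vanishes when $x\in\RR n_i$. For such $x\ne0$, the equation $S_j(v_j)=-S_l(v_l)=0$ defines a plane containing both lines $\Phi_j=0$ and $\Phi_l=0$. So $Q_{jl}$ vanishes on $\RR n_i$, the line joining the common vertex of the three faces to $c_i$. Thus each $Q_{jl}$ passes through all eight points and belongs to the pencil. It is nonzero by the proof of Lemma~\ref{lem:basic}, as $\rho_j\rho_l^{-1}$ is neither the identity nor a half-turn.

If $Q_{12},Q_{13},Q_{23}$ were proportional, this quadric would contain three lines through $p_4$. But all members of the pencil are irreducible and smooth at $p_4$. So these quadrics span the pencil, and the real arc of solutions through $p_4$ lies on $E_0$.
\end{ex}

\section{Beyond Thick Scenes}\label{sec:thin}

Theorem~\ref{thm:main} does not hold for thin scenes. When $\alpha=\beta\neq0$, the curve of Example~\ref{ex:cyl} splits into a twisted cubic and a line, and it is still critical for any number of cameras on the cubic. Step 1 of the proof of Theorem~\ref{thm:coax} gives another example. Place any number of cameras at points $(\bar\omega,0)$ of the unit circle, with rotations $\omega$ and conjugate centers $(\omega,0)$. Then \eqref{eq:conj} holds for the map
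\begin{equation}\label{eq:plane}
(\zeta,z)\longmapsto(1/\zeta,\,-z/\zeta),\qquad\zeta\in\RR\setminus\{0\},
\end{equation}
so a whole plane is critical. The twofold ambiguity of a plane seen in two views is classical \cite{maybank}. For three or more views, \eqref{eq:plane} is essentially the only way in which it survives.

\begin{prop}\label{prop:plane}
Let $m\ge3$. Suppose that the scene lies in a plane $\pi$ that contains no center, and that it lies on no conic, reducible or not. For any conjugate there is a projective map $H$ from $\pi$ onto a plane such that $x_j'=H(x_j)$ for all $j$ but at most one. If $H$ is not a similarity, then the centers lie on a circle whose axis lies in $\pi$. Conversely, every such circle gives a conjugate, provided that the scene avoids its axis.
\end{prop}

\begin{proof}
The cone of isotropic lines through $c_i$ meets $\pi$ in a complex conic, which determines $c_i$ up to reflection in $\pi$. If $c_i'=c_l'$, then the rotation $\rho_l^{-1}\rho_i$ carries the direction of $x-c_i$ to that of $x-c_l$ for every $x\in\pi$. So $c_i$ and $c_l$ are mirror images. As $m\ge3$, we may assume that $c_1'\ne c_2'$.

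The first two images are projectively equivalent, so Lemma~\ref{lem:horopter} applies to the conjugate scene. In the first two cases of its proof, the projection from $c_1'$ would lie on a conic. In the last case all but at most one of the $x_j'$ lie in a plane $\pi'$. This plane contains no $c_i'$, since the scene does not lie on a line and a point. Each camera thus defines a projective map $\pi\to\pi'$. These maps agree at four points in general position, so they are all equal to one map $H$.

Now $H$ carries the isotropic conic of $c_i$ to that of $c_i'$, which contains the circular points of $\pi'$. If the preimages of these two points are at infinity, they are the circular points of $\pi$, and $H$ is a similarity. Otherwise they are $p\pm\iu v$ with $v\neq0$. The equation $(c_i-p-\iu v)\cdot(c_i-p-\iu v)=0$ says that $|c_i-p|=|v|$ and $(c_i-p)\perp v$, which defines the required circle. The converse is \eqref{eq:plane}.
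\end{proof}

\section{Conclusion}\label{sec:concl}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}, $r\ge2$. Theorems~\ref{thm:coax}, \ref{thm:tri} and~\ref{thm:four} give the five types and the converse statements. They also show that $\dim\cN=8$ and that the scene lies on two independent quadrics. Lemmas~\ref{lem:rank} and~\ref{lem:curve} then give the assertions about $Z$ and $E$. Examples~\ref{ex:cyl}, \ref{ex:coax}, \ref{ex:rect} and~\ref{ex:tet} provide irreducible quartics of four of the types, and omitting a camera from either of the last two gives the trihedral type. An infinite subset of such a quartic is thick, and so is any sufficiently large finite subset.
\end{proof}

We end with the consequences for uniqueness of reconstruction. Requiring the points to lie in front of the cameras can only remove conjugates, so the uniqueness statements also hold under that requirement.

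\begin{cor}
Consider thick scenes of at least thirteen points, seen by calibrated cameras whose centers are not collinear.
\begin{itemize}
\item When $m\ge3$, a scene that lies on at most one quadric is never critical.
\item When $m=4$, there is a nonempty open set of positions of the centers for which a smooth quartic curve is critical.
\item When $m\ge5$, a critical scene lies with all the centers on a curve similar to \eqref{eq:cyl}. For five centers in general position no scene is critical.
\end{itemize}
\end{cor}

\begin{proof}
The first item, and the first sentence of the last, follow from Theorem~\ref{thm:main}. The curves similar to \eqref{eq:cyl} depend on at most $2+7$ parameters. So five points on one of them depend on at most $14<15$ parameters.

For the second item, Example~\ref{ex:tet} shows that a general tetrahedron has a smooth critical quartic. It therefore suffices to show that the map sending a labeled tetrahedron to the tetrahedron of its feet, both up to similarity, has invertible derivative at the regular tetrahedron. This map is $S_4$-equivariant. The tangent space, coordinatized by edge lengths up to scale, is the sum of irreducible representations of dimensions two and three. We check that the derivative is nonzero on each.

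The first is spanned by the tetrahedra that arise, as in Example~\ref{ex:tet}, from the points $(1+\epsilon_1,1+\epsilon_2,1+\epsilon_3)$ with $\sum\epsilon_i=0$. To first order the corresponding foot has coordinates $-\frac13(1-7\epsilon_i)$. The second contains the direction given by right pyramids over an equilateral triangle. If the ratio of the height to the circumradius of the base is $h$, the same ratio for the feet is $3h/(2h^2-1)$. This has nonzero derivative at the regular value $h=\sqrt2$.
\end{proof}

\end{document}
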